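\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\BB{{\mathcal B}}
\newcommand\FF{{\mathcal F}}
\newcommand\UU{{\mathcal U}}
\newcommand\med{\mathrm{med}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\iv{^{-1}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conditions}[theorem]{Conditions}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}%
{\hfill$\square$\medskip}

\begin{document}

\title{A One Dimensional Locally Connected S-space\\ by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hart and Kunen that
$\diamondsuit$ yields a one-dimensional, locally connected, hereditarily
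separable continuum with no nontrivial convergent sequences.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Spaces are Hausdorff throughout, \emph{continuum} means compact and
connected, and $\dim$ is covering dimension. A space is \emph{HS} iff all
its subspaces are separable. A convergent $\omega$--sequence is
\emph{nontrivial} iff its terms are distinct. We give a new proof of the
following result of Hart and Kunen \cite{HK}:

\begin{theorem}
\label{thm-main}
If $\diamondsuit$ holds, then some locally connected HS continuum $Z$ has
$\dim(Z)=1$ and contains no nontrivial convergent sequence.
\end{theorem}

Fedorchuk \cite{FED} used $\diamondsuit$ to build an HS compactum without
convergent sequences by doubling one point at each of $\omega_1$ steps; see
also D\v zamonja and Kunen \cite{DK}. Van Mill \cite{vM} obtained from CH an
infinite dimensional locally connected continuum without convergent
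sequences, as a limit of Hilbert cubes. In \cite{HK}, each step expands one
point to an arc. The difficulty is to make countably many given families of
sets accumulate at every point of this arc without losing local
connectedness. Hart and Kunen do this by keeping every countable stage
homeomorphic to the Menger sponge. Their proof rests on Anderson's
characterization of the sponge \cite{AND}, the homeomorphism extension
theorem of Mayer, Oversteegen, and Tymchatyn \cite{MOT}, and a theorem of
Kline on locally separating sets. It also has to check that the limit stages
are nowhere planar and that the fibers never separate locally.

None of this is needed here. We start from an explicit curve $M$ in the
Hilbert cube, whose late coordinates can be moved almost freely
(Section~\ref{sec-grid}). Each arc is inserted by a max--min formula in these
coordinates (Section~\ref{sec-ext}). Instead of a homeomorphism type, the
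induction carries only Sierpi\'nski's property~S \cite{Si}, which concerns
finitely many coordinates at a time and so is automatic at limits. The
theorem is proved in Section~\ref{sec-inv}. The inverse system there, and the
use of $\diamondsuit$ and strong limit points, are taken from
\cite{FED,DK,HK}; the new ingredient is Lemma~\ref{lemma-ext}.

Besides the Tietze Extension Theorem, we use the following textbook facts
\cite{ENG,ENGd}. Inverse limits of continua are continua. Under a
\emph{monotone} map of compact spaces (a continuous surjection with connected
fibers), connected sets have connected preimages. A compact space has
$\dim\le 1$ if it is a countable union, or an inverse limit, of compact
spaces with $\dim\le 1$.

\section{On Grids}
\label{sec-grid}

Our curve is a variant of Menger's construction by one-dimensional skeleta
\cite{Me}. Coordinates in the Hilbert cube are indexed by $1,2,3,\ldots$.

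\begin{definition}
Let $D_n=\{k2^{-n}: 0\le k\le 2^n\}$. Let $M$ be the set of all $x$ in the
Hilbert cube such that for each $n$, at most one of $x_1,\ldots,x_n$ lies
outside $D_n$. For $n\ge 0$ and $c_1,\ldots,c_n\in D_n$, the set
\[
B=\{x\in M : |x_j-c_j|<2^{-n} \text{ for all } j\le n\},
\]
if non-empty, is a \emph{cell of order} $n$. For $s\in D_n$, let
$B[s]=(c_1,\ldots,c_n,s,s,\ldots)$.
\end{definition}

$M$ is compact, and its projection to each $[0,1]^n$ lies in a finite union
of segments, so $\dim(M)\le 1$. The cells of order $n$ form a finite open
cover of $M$, with mesh tending to $0$. Observe that \emph{a point of $M$
stays in $M$ if any of its coordinates $x_j$ are replaced by elements of the
corresponding $D_j$}.

\begin{lemma}
\label{lemma-path}
Let $B$ be a cell of order $n$, let $s\in D_n$, and let $x\in B$. Then there
is a path in $B$ from $B[s]$ to $x$ along which every coordinate is monotone.
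\end{lemma}
\begin{proof}
Let $c=B[s]$. For $m\ge n$, define $x^m$ as follows. For $j\le m$, let
$x^m_j$ be closest to $x_j$ among the elements of $D_m$ between $c_j$ and
$x_j$, inclusive. For $j>m$, let $x^m_j=c_j$. Then $x^n=c$, and each $x^m_j$
tends monotonically to $x_j$. Go from $x^m$ to $x^{m+1}$ by moving one
coordinate at a time, and string these paths together, ending at $x$.

It is enough to check that each point $y$ met between $x^m$ and $x^{m+1}$ is
in $M$. If $j\le \ell\le m$ and $x_j\in D_\ell$, then $y_j=x_j$; so at most
one of $y_1,\ldots,y_\ell$ is outside $D_\ell$. If $\ell>m$, then all
coordinates of $y$ except the moving one are in $D_\ell$.
\end{proof}

So cells are path connected. Since $M$ is itself the cell of order $0$, it is
a locally path connected continuum. It has more than one point, and hence no
isolated points.

\begin{lemma}
\label{lemma-remove}
If $U\subseteq M$ is open and connected, and $A\subseteq U$ is discrete and
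closed in $U$, then $U\setminus A$ is connected and dense in $U$.
\end{lemma}
\begin{proof}
Density is clear. Join given $x,y\in U\setminus A$ by a path $L$ in $U$, and
fix a compact neighborhood $K\subseteq U$ of $L$. Since $K\cap A$ is finite,
for large $n$ some $s\in D_n$ is not the $n$th coordinate of any point of
$K\cap A$. Replace the $n$th coordinate by $s$ all along $L$. For large $n$,
the new path lies in $K\setminus A$, and its ends lie in the (open)
components of $x$ and $y$ in $U\setminus A$. So these components coincide.
\end{proof}

\section{The Extension Lemma}
\label{sec-ext}

A metric space has \emph{property S} iff for each $\eps>0$ it is a finite
union of connected sets of diameter less than $\eps$. If the space is locally
connected, these sets may be taken open, by enlarging them slightly. For
subsets of a compact metrizable space $X$, the property does not depend on
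the metric chosen for $X$.

\begin{lemma}
\label{lemma-ext}
Let $(X,d)$ be a compact metric space. Assume that $W\subseteq X$ is open,
has property S, and is homeomorphic to an open subset of $M$. Fix
$t\in X\setminus W$ and a continuous $u:X\setminus\{t\}\to[0,1]$. Then there
is a continuous $f:X\setminus\{t\}\to[0,1]$, equal to $u$ outside $W$, such
that the graph of $f\res W$ has property S in $X\times[0,1]$.
\end{lemma}

We identify $W$ with the open subset of $M$, and assume that $d\le 1$.
Diameters in this section refer to $d$. The proof has two steps. We first
widen the graph of $u$ to a band $[a,b]$, along which one can travel at
nearly constant height back to a compact part of $W$. We then let $f$ sweep
through this band, using late coordinates of $M$. The edges of the band are
the classical Lipschitz envelopes of $u$ (see \cite{Ha}), with a slowly
growing constant.

\begin{lemma}
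\label{lemma-band}
Under the hypotheses of Lemma \ref{lemma-ext}, there are continuous
$\theta:W\to[1,\infty)$ and $a,b:W\to[0,1]$ such that:
\begin{enumerate}
\item Each set $\{\theta\le k\}$ is compact.
\item $a\le b$, and $a(x),b(x)\to u(z)$ as $x\to z$, for each
$z\in X\setminus(W\cup\{t\})$.
\item For each $\eps>0$ and all large $N$, every $x$ with $\theta(x)>N$ is
joined to $\{\theta\le N\}$ by a path in $W$ of diameter less than $\eps$, on
which $a<a(x)+\eps$ and $b>b(x)-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\ge1$, let $\UU_k$ be a finite cover of $W$ by non-empty connected open
sets of diameter less than $2^{-k}$. Recursively choose compact sets
$K_1,K_2,\ldots$ with union $W$, each in the interior of the next, such that
$K_k$ meets every member of $\UU_k$ and:
\begin{itemize}
\item[$(*)$] Each point of $K_{k+1}$ is joined to $K_k$ by a path in
$K_{k+2}$ of diameter less than $2^{-k}$.
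\end{itemize}
To get $(*)$, take for each $x\in K_{k+1}$ a $U\in\UU_k$ containing $x$, a
path in $U$ from $x$ to $K_k$, and a cell containing $x$ whose closure in $M$
lies in $U$. Finitely many of these cells cover $K_{k+1}$; put them and their
paths into $K_{k+2}$.

Let $\theta=1+\sum_k\psi_k$, where $\psi_k:W\to[0,1]$ is continuous, $0$ on
$K_k$, and $1$ off $K_{k+1}$. Then $\theta\le k$ on $K_k$ and $\theta\ge k$
off $K_k$, which gives (1). With $w$ ranging over $X\setminus\{t\}$, let
\[
a(x)=\inf_w\Big(u(w)+\sqrt{\theta(x)}\,d(x,w)\Big),\qquad
b(x)=\sup_w\Big(u(w)-\sqrt{\theta(x)}\,d(x,w)\Big).
\]
These are continuous, and $0\le a\le u\le b\le 1$ on $W$. If $x\to z$ as in
(2), then $\theta(x)\to\infty$. Only those $w$ with
$d(x,w)\le 1/\sqrt{\theta(x)}$ affect $a(x)$ and $b(x)$, so (2) follows from
the continuity of $u$ at $z$.

For (3), say $x\in K_{k+1}\setminus K_k$; then $N\le k\le\theta(x)$. Use
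$(*)$ to go from $x$ to $K_k$, then to $K_{k-1}$, and so on down to $K_N$.
This path has diameter less than $2^{1-N}$. If $y$ is on the leg leading to
$K_j$, then $d(x,y)<2^{1-j}$ and $\theta(y)\le j+2\le\theta(x)+2$. Hence
$\sqrt{\theta(y)}\le\sqrt{\theta(x)}+1/\sqrt N$, and for all $w$,
\[
\sqrt{\theta(y)}\,d(y,w)\;\le\;
\sqrt{\theta(x)}\,d(x,w)+1/\sqrt N+2^{1-j}\sqrt{j+2}\ .
\]
Since $j\ge N$, the last two terms total less than $\eps$ when $N$ is large.
Then $a(y)<a(x)+\eps$ and $b(y)>b(x)-\eps$.
\end{proof}

\begin{proofof}{Lemma \ref{lemma-ext}}
Fix $\theta,a,b$ as in Lemma \ref{lemma-band}. For $k\ge 1$, cover the
compact set $\{k\le\theta\le k+1\}$ by a finite family $\BB_k$ of cells
$B\subseteq W$ which meet it. Take each $B$ of order at least $k$, and so
small that its diameter and the oscillations of $\theta,a,b$ on it are less
than $1/k$. For each $j\ge1$, only finitely many cells of $\bigcup_k\BB_k$
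meet $\{\theta<j+2\}$; choose $n_j$ larger than all their orders. Writing
$\med$ for the median of three numbers, define, for $x\in W$,
\[
f(x)=\med\Big(a(x),\ \
\max_{j\ge 1}\,\min\big(x_{n_j},\,2-|\theta(x)-j|\big),\ \ b(x)\Big).
\tag{$\dagger$}
\]
Call the coordinate $n_j$ \emph{active} at $x$ iff $|\theta(x)-j|<2$. Only
these $j$ affect the maximum, since the other terms are $\le 0$, while the
$j$ nearest to $\theta(x)$ contributes $x_{n_j}$. So $f$ is continuous on
$W$. Since $a\le f\le b$, setting $f=u$ outside $W$ makes $f$ continuous on
$X\setminus\{t\}$. By the choice of the $n_j$, a coordinate active at a point
of $B\in\BB_k$ lies beyond the order of $B$.

Suppose that $s\in D_N$ and $B,B'\in\bigcup_{k\ge N}\BB_k$. Then:
\begin{itemize}
\item[(A)] Each $x\in B$ is joined to $B[s]$ by a path in $B$ on which
$|f-s|\le|f(x)-s|+1/N$.
\item[(B)] If $B\cap B'\ne\emptyset$, then $f(y)=\med(a(y),s,b(y))$ for some
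$y\in B\cap B'$.
\end{itemize}
For (A), use the path of Lemma \ref{lemma-path}. Let $g$ be defined by
$(\dagger)$ with $\theta,a,b$ frozen at their values at $x$. Then $g(x)=f(x)$
and $|f-g|\le 1/N$ on $B$. Now, $g$ is built by $\max$ and $\min$ from
constants and the coordinates active at $x$. On the path, each of these
coordinates stays between $s$ and its value at $x$. This property is
preserved by $\max$ and $\min$, so $g$ stays between $s$ and $g(x)$.

For (B), take any point of $B\cap B'$, and replace all its coordinates beyond
the orders of both cells by $s$. The resulting $y$ is in $B\cap B'$, and all
coordinates active at $y$ equal $s$. So the maximum in $(\dagger)$ is $s$.

To verify property S, fix $\eps>0$, and take $N>1/\eps$ as in Lemma
\ref{lemma-band}(3). Given $x$ with $\theta(x)>N$, choose $s\in D_N$ with
$|f(x)-s|<\eps$. Let $L$ be the path from that lemma, stopped when $\theta$
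first equals $N$. Since $L$ is connected and covered by
$\bigcup_{k\ge N}\BB_k$, there are cells $B_1,\ldots,B_r$ in this family,
each meeting $L$ and the next cell, with $x\in B_1$ and the other end of $L$
in $B_r$. As $a(x)\le f(x)\le b(x)$, we have $a<s+3\eps$ and $b>s-3\eps$ on
every $B_i$. So (B) gives $y^i\in B_i\cap B_{i+1}$ with
$|f(y^i)-s|<3\eps$. By (A), we can follow
\[
x,\ B_1[s],\ y^1,\ B_2[s],\ y^2,\ \ldots,\ B_r[s]
\]
along a path in $\bigcup_i B_i$ on which $|f-s|<4\eps$. This path has
diameter at most $3\eps$, and it ends in $\{\theta\le N+1\}$.

Finally, cover the compact set $\{\theta\le N+1\}$ by finitely many cells in
$W$ on which the diameter and the oscillation of $f$ are less than $\eps$.
Attach to each cell all of the above paths which end in it. We obtain
finitely many connected sets covering $W$, each with diameter at most $7\eps$
and with oscillation of $f$ at most $17\eps$.
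\end{proofof}

\section{The Inverse Limit}
\label{sec-inv}

We build compact sets $Z_\alpha\subseteq M\times[0,1]^\alpha$ for
$\alpha\le\omega_1$, and let $Z=Z_{\omega_1}$. The projections
$\sigma^\beta_\alpha:Z_\beta\to Z_\alpha$ will be onto; write $\sigma_\alpha$
for $\sigma^{\omega_1}_\alpha$. A point \emph{lies over} its
$M$--coordinate. As in \cite{DK,HK}, $z$ is a \emph{strong limit point} of a
family $\FF$ of sets iff every neighborhood of $z$ includes some $F\in\FF$
with $z\notin F$.

By $\diamondsuit$, fix $q^\xi_\alpha\in M\times[0,1]^\alpha$ for
$\xi<\alpha<\omega_1$ so that every sequence
$\langle q^\xi:\xi<\omega_1\rangle$ in $M\times[0,1]^{\omega_1}$ is
\emph{guessed} at stationarily many $\alpha$; that is, $q^\xi$ projects to
$q^\xi_\alpha$ for all $\xi<\alpha$. Once $Z_\alpha$ is known, where
$\alpha<\omega_1$, let
\[
Q_0=M,\qquad Q_\alpha=Z_\alpha\cap\{q^\xi_\alpha:\xi<\alpha\}
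\quad(\alpha>0).
\]
Let $t_\alpha=q^0_\alpha$ if this is defined and in $Z_\alpha$; otherwise,
pick any $t_\alpha\in Z_\alpha$. Let $p_\alpha\in M$ be the point over which
$t_\alpha$ lies.

\begin{conditions}
There are continuous $h_\alpha:Z_\alpha\setminus\{t_\alpha\}\to[0,1]$ and
$f_\alpha:M\setminus\{p_\alpha\}\to[0,1]$, for $\alpha<\omega_1$, such that:
\begin{itemize}
\item[C1.] $Z_0=M$, and for limit $\beta$, $Z_\beta$ is the inverse limit of
the earlier $Z_\alpha$.
\item[C2.] $Z_{\alpha+1}$ is the union of the graph of $h_\alpha$ and
$\{t_\alpha\}\times[0,1]$.
\item[C3.] $h_\alpha(z)=f_\alpha(x)$ whenever $z$ lies over $x\ne p_\alpha$.
\item[C4.] For each $p\in M$, finite $E\subseteq\{\gamma:p_\gamma=p\}$, and
$\eps>0$, the set $M\setminus\{p\}$ is a finite union of connected sets of
diameter less than $\eps$, on each of which every $f_\gamma$ with
$\gamma\in E$ has oscillation less than $\eps$.
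\item[C5.] If $\alpha\le\beta\le\omega_1$, $\alpha<\omega_1$, $z\in Z_\beta$,
and $\sigma^\beta_\alpha(z)$ is a limit point of $Q_\alpha$, then $z$ is a
strong limit point of
$\FF^\beta_\alpha:=\{(\sigma^\beta_\alpha)\iv\{q\}:q\in Q_\alpha\}$.
\end{itemize}
\end{conditions}

\begin{lemma}
Conditions \textup{(C1--C5)} can be satisfied.
\end{lemma}
\begin{proof}
For $E=\emptyset$, (C4) follows by applying Lemma \ref{lemma-remove} to small
cells, and (C5) is trivial when $\alpha=\beta$. Both conditions persist at
limits, since a finite $E$, or a basic neighborhood, involves only finitely
many coordinates. So, assume that we have $Z_\beta$, and write $t=t_\beta$
and $p=p_\beta$.

Let $\tau$ be the projection of $Z_\beta$ which keeps the $M$--coordinate and
those coordinates $\gamma<\beta$ with $p_\gamma=p$, and let
$X=\tau(Z_\beta)$. On points over $p$, each discarded coordinate $\gamma$ has
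the constant value $f_\gamma(p)$. Thus $\tau\iv\{\tau(t)\}=\{t\}$. The part
of $X$ not over $p$ is the graph of
$\langle f_\gamma:\gamma<\beta,\ p_\gamma=p\rangle$, and we identify it with
$M\setminus\{p\}$. It is open in the compact metrizable space $X$, and it has
property S there by (C4).

Consider the pairs $(\alpha,s)$ such that $\alpha\le\beta$,
$\sigma^\beta_\alpha(t)$ is a limit point of $Q_\alpha$, and $s\in[0,1]$ is
rational; $\alpha=0$ always qualifies. List them as $(\alpha_i,s_i)$ for
$i\in\omega$, each infinitely often. By (C5), we may recursively choose
$F_i\in\FF^\beta_{\alpha_i}$ with $t\notin F_i$, lying within $2^{-i}$ of $t$
(in some metric on $Z_\beta$), and missing the closed set
$\bigcup_{j<i}\tau\iv(\tau(F_j))$, which does not contain $t$. The compact
sets $\tau(F_i)$ are disjoint, miss $\tau(t)$, and converge to $\tau(t)$. By
the Tietze Theorem, there is a continuous
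$u:X\setminus\{\tau(t)\}\to[0,1]$ with value $s_i$ on $\tau(F_i)$.

Each $F_i$ lies over one point of $M$, so $\tau(F_i)$ either misses
$M\setminus\{p\}$ or is a single point of it. These points form a closed
discrete subset $A$ of $M\setminus\{p\}$. By Lemma \ref{lemma-remove},
$W:=M\setminus(A\cup\{p\})$ still has property S in $X$, and is dense in
$M\setminus\{p\}$. Apply Lemma \ref{lemma-ext} to $X,W,\tau(t),u$ to get $f$.
Let
\[
h_\beta=f\circ\tau,\qquad f_\beta=f\res(M\setminus\{p\}),
\]
and define $Z_{\beta+1}$ by (C2).

Then (C3) is clear. The new instances of (C4) hold for $W$ by Lemma
\ref{lemma-ext}, and hence for $M\setminus\{p\}$ by taking closures. Off the
new arc, $\sigma^{\beta+1}_\beta$ is a homeomorphism onto
$Z_\beta\setminus\{t\}$, so (C5) needs checking only at the points $(t,s)$.
Since $\tau(F_i)$ misses $W$, we have $h_\beta=s_i$ on $F_i$, so that
$F_i\times\{s_i\}\in\FF^{\beta+1}_{\alpha_i}$. For each relevant $\alpha$,
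every neighborhood of $(t,s)$ includes one of these sets with
$\alpha_i=\alpha$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-main}}
By induction on $\beta$, using (C1,C2), each $\sigma^\beta_\alpha$ is
monotone and $\dim(Z_\beta)\le1$; for the latter, note that $Z_{\beta+1}$ is
the union of an arc and a copy of the $\sigma$--compact space
$Z_\beta\setminus\{t_\beta\}$. So $Z$ is a continuum with more than one
point, and $\dim(Z)=1$.

\smallskip
\emph{$Z$ is locally connected.} Let $z\in Z$ lie over $p$. Let $U$ be a
basic neighborhood of $z$, restricting the $M$--coordinate and a finite set
$G\subseteq\omega_1$ of other coordinates. Apply (C4) to
$E=\{\gamma\in G:p_\gamma=p\}$ and a small $\eps$, obtaining
$M\setminus\{p\}=C_1\cup\cdots\cup C_r$. The closures $H_i$ of the sets
$\sigma_0\iv(C_i)$ are connected, and they cover $Z$ by (C5) with $\alpha=0$.
So the union of those $H_i$ which contain $z$ is a connected neighborhood of
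$z$. On it, the $M$--coordinate and the coordinates in $E$ are within $\eps$
of those of $z$. Near $z$, each coordinate $\gamma\in G\setminus E$ is given
by $f_\gamma\circ\sigma_0$, and $f_\gamma$ is continuous at $p$. So for small
enough $\eps$, this neighborhood lies in $U$.

\smallskip
\emph{$Z$ is HS.} Otherwise, there are $q^\xi\in Z$ for $\xi<\omega_1$ such
that no $q^\alpha$ is in the closure of $\{q^\xi:\xi<\alpha\}$. Form the
basic open sets of $M\times[0,1]^{\omega_1}$ from countable bases of the
factors, so that only countably many are supported in each $\alpha<\omega_1$.
Then there is a club of $\alpha$ such that $\sigma_\alpha$ is one-to-one on
$\{q^\xi:\xi<\alpha\}$ and, for each basic $V$ supported in $\alpha$, the set
$\{\xi:q^\xi\in V\}$ either is a subset of $\alpha$ or has infinite
intersection with $\alpha$. Fix an $\alpha>0$ in this club at which the
sequence is guessed. When $q^\alpha\in V$, the second alternative holds, so
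$\sigma_\alpha(q^\alpha)$ is a limit point of
$Q_\alpha=\{\sigma_\alpha(q^\xi):\xi<\alpha\}$. By (C5), every neighborhood
of $q^\alpha$ contains some $q^\xi$ with $\xi<\alpha$, a contradiction.

\smallskip
\emph{$Z$ has no nontrivial convergent sequence.} Suppose that the $q^n\in Z$
for $n\in\omega$ are distinct and converge to $q^0$. Let $q^\xi=q^0$ for
$\omega\le\xi<\omega_1$. Fix an $\alpha\ge\omega$ at which this sequence is
guessed, so large that the $\sigma_\alpha(q^n)$ are distinct. Then
$t_\alpha=\sigma_\alpha(q^0)$ is a limit point of
$Q_\alpha=\{\sigma_\alpha(q^n):n\in\omega\}$. By (C2), there is a $z\ne q^0$
in $\sigma_\alpha\iv\{t_\alpha\}$. By (C5), $z$ is a limit point of
$\{q^n:n\in\omega\}$, whose only limit point is $q^0$. This is a
contradiction.
\end{proofof}

\section{Further Remarks}
\label{sec-rem}

In \cite[\S5]{HK}, further conditions are added to the construction to make
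all perfect sets $G_\delta$ sets. Here this already follows from (C5):

\begin{remark}
Every perfect $P\subseteq Z$ is a $G_\delta$ set.
\end{remark}
\begin{proof}
Let $\{q^n:n\in\omega\}$ be dense in $P$, and choose $\alpha$ as in the last
paragraph of Section~\ref{sec-inv}. Then $Q_\alpha$ is dense in
$\sigma_\alpha(P)$ and has no isolated points. So (C5) gives
$P=\sigma_\alpha\iv(\sigma_\alpha(P))$, and $Z_\alpha$ is metrizable.
\end{proof}

The hypothesis $\diamondsuit$ in Theorem \ref{thm-main} cannot be weakened to
CH. Dow and Eisworth \cite{DE} show that CH is consistent with all compact
spaces of countable tightness being sequential. In their model, every
infinite compact HS space has a nontrivial convergent sequence.

\end{document}
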